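\documentclass[a4paper,11pt]{article}
\usepackage{enumerate,amsmath,amsthm,amsfonts,fullpage}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}

\begin{document}
\title{Balance of energy and maximal dissipation for weak solutions of the Camassa-Holm equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that every finite-energy weak solution of the Camassa-Holm equation has a Lagrangian representation. This yields exact balance laws for the energy carried by positive and by negative slopes, with space-time measures of accretion and dissipation. We then answer the question of maximal dissipation. Among all weak solutions with initial datum $u_0$, the dissipative one is the unique minimizer of $\int_0^T e^{-\lambda t}\|u(t)\|_{H^1}^2dt$ whenever $\lambda+1/T\ge C\|u_0\|_{H^1}$. Examples show that this range is optimal up to the constant and that the averaging in time cannot be omitted.
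\end{abstract}
{\bf MSC Classification:} 35L65, 37K10

\section{Introduction}

This paper concerns weak solutions of the Camassa-Holm equation \cite{CH},
\begin{equation*}
u_t-u_{xxt}+3uu_x=2u_xu_{xx}+uu_{xxx},
\end{equation*}
in which $u(t,x)$ is the velocity of a shallow layer of water, $t\ge0$ and $x\in\R$. The equation has peaked solitons, called peakons, and its smooth solutions may break: $u$ stays bounded while $u_x$ tends to $-\infty$ in finite time \cite{CE}. To follow a wave beyond breaking one uses the nonlocal form
\begin{equation}\label{CH}
u_t+(u^2/2)_x+P_x=0,\qquad P=\tfrac12e^{-|x|}*\left(u^2+\tfrac12u_x^2\right),\qquad u(0,\cdot)=u_0,
\end{equation}
which only requires finiteness of the energy
$$E(t)=E_u(t):=\int_\R(u^2+u_x^2)(t,x)\,dx.$$
Weak solutions of \eqref{CH} are far from unique. The energy concentrated at a breaking point may be released in full \cite{BC,BCZ}, in part \cite{GHR} or not at all \cite{BC2,HR}, and a peakon-antipeakon pair may appear out of nothing. The basic existence result is the following.

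\begin{theorem}[Xin-Zhang \cite{XZ}]\label{Th_XZ}
For every $u_0\in H^1(\R)$ problem \eqref{CH} has a weak solution such that, for all $t>0$,
\begin{equation}\label{diss}
E(t)\le E(0)\qquad\mbox{and}\qquad u_x(t,\cdot)\le const\,(1+1/t).
\end{equation}
\end{theorem}

Weak solutions satisfying \eqref{diss} are called {\bf dissipative}. Their uniqueness was proved by Jamr\'oz \cite{J3}, see also Grunert \cite{G}.

Arbitrary weak solutions were studied by Jamr\'oz in \cite{J1}. Write $f^\pm=\max(\pm f,0)$. The main theorem of \cite{J1}, in the corrected form given in \cite{J2}, states that $(u_x^+)^2$ is weakly left-continuous in time, that $(u_x^-)^2$ is weakly right-continuous, and that their integrals against compactly supported Lipschitz functions have locally bounded variation. In \cite{J2} their jumps were shown to be singular measures, which vanish for all but countably many times. These jumps do not register energy which is gained or lost gradually, and it is suggested in \cite{J2} that space-time measures should exist, at least for dissipative solutions. Both papers are motivated by the following open question.

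\medskip
\emph{Is the dissipative solution singled out among all weak solutions by maximal dissipation of energy?}
\medskip

The criterion is due to Dafermos \cite{D1,D3}. For the Hunter-Saxton equation, Cie\'slak and Jamr\'oz \cite{CJ} proved that the dissipative solution has the least energy at every time. For \eqref{CH} the only result known to us is that a solution for which $(u_x^+)^2$ jumps does not dissipate maximally \cite{J2}. The obstacle is nonlocality. Energy created at one place raises $P$ everywhere, and so makes other parts of the wave break sooner.

We first replace the continuity theorem of \cite{J1} by two exact balance laws. They hold for every weak solution and contain nonnegative space-time measures $\mu^\pm$, for which we give an explicit formula. We then show that the answer to the question is \emph{yes} if energies are compared after averaging in time, with no restriction on the datum or on the competing solutions. Without averaging the answer is \emph{no}, in two senses. The analogue of the theorem of \cite{CJ} fails, even at arbitrarily small times. Moreover, although the dissipative solution always has the highest instantaneous rate of dissipation, other solutions may have this property too.

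Time integrals of this kind have been used to select solutions of the Euler equations, with exponential weights in \cite{BFH} and in the form of a least action principle in \cite{GGKS}; see \cite{MP} for the limitations of the latter. Some of our tools also have precedents. Ordered families of characteristics were used for continuous solutions of balance laws in \cite{ABC}. The square root of the Jacobian of the flow was used in \cite{Len} for the Hunter-Saxton equation and in \cite{Lee} to construct solutions of the Camassa-Holm equation. The variable $\arctan u_x$, and the idea of estimating the set of particles which have broken in only one of two solutions, come from the constructions in \cite{BC2,HR}.

\section{Main results}

\begin{definition}
A \emph{weak solution} is a continuous function $u:[0,\infty)\times\R\to\R$ which satisfies \eqref{CH} in the sense of distributions and whose energy is bounded on bounded time intervals. A \emph{characteristic} of $u$ is a $C^1$ solution of $\dot\gamma=u(t,\gamma)$.
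\end{definition}

Continuity of $u$ makes $E$ lower semicontinuous, so an essential bound on $E$ holds at every time. Hence the solutions considered in \cite{J1,J2} are included. Throughout the paper
$$G:=u^2-P.$$

\begin{definition}\label{Def_rep}
A \emph{Lagrangian representation} of $u$ on $[0,T]$ is a pair of Borel functions $y$ and $r\ge0$ on $[0,T]\times\R$ with the following properties.
\begin{itemize}
\item Each $y(\cdot,\xi)$ is a characteristic, each $y(t,\cdot)$ is nondecreasing and onto $\R$, and the functions $y$ and $U:=u(t,y)$ are locally Lipschitz.
\item Each $r(\cdot,\xi)$ is continuous and, on the set of times where it is positive, solves
\begin{equation}\label{Hill}
r_{tt}=\tfrac12G(t,y(t,\xi))\,r.
\end{equation}
\item For every $t$ we have $y_\xi=r^2$ and $U_\xi=2rr_t$ for a.e. $\xi$. Here and below $r_t:=0$ where $r=0$.
\end{itemize}
\end{definition}

\begin{proposition}\label{Prop_rep}
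Every weak solution has a Lagrangian representation on every interval $[0,T]$.
\end{proposition}

Proposition 2.5 of \cite{J1} follows $u_x$ along characteristics for as long as it stays bounded. The representation above describes the solution in the whole strip, through all breakings. It leads to our first theorem. For a set of times $B$ we abbreviate $\mu^\pm(B\times\R)$ to $\mu^\pm(B)$.

\begin{theorem}[Balance of energy]\label{Th_bal}
Let $u$ be a weak solution. There are unique nonnegative Radon measures $\mu^+$ on $[0,\infty)\times\R$ and $\mu^-$ on $(0,\infty)\times\R$ such that
\begin{align}
\Big[\int_\R\phi\,(u_x^+)^2dx\Big]_{t_1}^{t_2}&=\int_{t_1}^{t_2}\!\!\int_\R\big((\phi_t+u\phi_x)(u_x^+)^2+2\phi Gu_x^+\big)dx\,dt+\int_{[t_1,t_2)\times\R}\phi\,d\mu^+,\label{bal+}\\
\Big[\int_\R\phi\,(u_x^-)^2dx\Big]_{t_1}^{t_2}&=\int_{t_1}^{t_2}\!\!\int_\R\big((\phi_t+u\phi_x)(u_x^-)^2-2\phi Gu_x^-\big)dx\,dt-\int_{(t_1,t_2]\times\R}\phi\,d\mu^-\label{bal-}
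\end{align}
for all $0\le t_1<t_2$ and all bounded $C^1$ functions $\phi(t,x)$ with bounded gradient. Moreover:
\begin{enumerate}[a)]
\item The measures are finite on bounded time intervals, and
\begin{equation}\label{energy}
E(t_2)-E(t_1)=\mu^+([t_1,t_2))-\mu^-((t_1,t_2]).
\end{equation}
\item In the norm of $L^2(\R)$, $t\mapsto u_x^+(t)$ is left-continuous and $t\mapsto u_x^-(t)$ is right-continuous. The maps $t\mapsto(u_x^\pm(t))^2$ have locally bounded variation in the norm dual to $\sup|\phi|+{\rm Lip}(\phi)$.
\item The measures are concentrated on a Borel set whose time sections are all Lebesgue null, and for $\phi\in C_c([0,\infty)\times\R)$
\begin{equation}\label{level}
\int\phi\,d\mu^\pm=\lim_{R\to\infty}\frac32R^3\iint_{\{\pm u_x>R\}}\phi\,dx\,dt.
\end{equation}
\item The solution $u$ is dissipative if and only if $\mu^+=0$.
\end{enumerate}
\end{theorem}

Part b) contains the main theorem of \cite{J1}, and the jumps studied in \cite{J2} are the restrictions of $\pm\mu^\pm$ to the lines $\{t\}\times\R$. By \eqref{level}, the slope of every weak solution lies locally in the weak $L^3$ space of space-time, and $\mu^\pm$ vanishes on every open set on which $u_x^\pm\in L^3$.

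From now on $\bar u$ denotes the dissipative solution with the same initial datum as $u$, and $\bar E$ its energy. Our central result is the following.

\begin{theorem}[Maximal dissipation]\label{Th_max}
There is an absolute constant $C_0$ with the following property. Let $u_0\in H^1(\R)$, and let $\lambda\ge0$ and $T\in(0,\infty]$ satisfy
\begin{equation}\label{range}
\lambda+1/T\ge C_0\|u_0\|_{H^1}.
\end{equation}
Then every weak solution $u$ with initial datum $u_0$ satisfies
\begin{equation}\label{min}
\int_0^Te^{-\lambda t}\bar E(t)\,dt\le\int_0^Te^{-\lambda t}E(t)\,dt,
\end{equation}
with equality only if $u=\bar u$ on $[0,T)\times\R$.
\end{theorem}

For $T=\infty$ a single functional thus selects the dissipative solution for all times. For $\lambda=0$ we obtain a principle of least action on intervals of length $1/(C_0\|u_0\|_{H^1})$. The next theorem is the infinitesimal version. We write $D^+$ and $D_+$ for the upper and lower right Dini derivatives, with values in $[-\infty,\infty]$.

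\begin{theorem}[Rates of dissipation]\label{Th_rate}
Let $u$ be a weak solution and let $a(t):=\mu^+([0,t))$.
\begin{enumerate}[a)]
\item $D^+\bar E(0)\le D^+E(0)$ and $D_+\bar E(0)\le D_+E(0)$.
\item There are absolute constants $c,C>0$ such that if $E\le M$ on $[0,h]$ and $h\sqrt M\le c$, then
$$\int_0^h|E-\bar E-a|\,dt\le Ch\sqrt M\int_0^ha\,dt.$$
\item The solution $u$ is dissipative if and only if there are no $t_0\ge0$ and weak solution $w$, equal to $u$ for $t\le t_0$, such that
\begin{equation}\label{faster}
\liminf_{h\to0^+}\frac2{h^2}\int_{t_0}^{t_0+h}(E_u-E_w)\,dt>0.
\end{equation}
\end{enumerate}
\end{theorem}

If $E_u$ and $E_w$ have finite right derivatives at $t_0$, then the left-hand side of \eqref{faster} is their difference. So c) is the criterion of \cite{D1}, in a form which remains meaningful when the rates are infinite or do not exist. Such rates do occur, because on short intervals the distribution of $\mu^\pm$ in time is arbitrary.

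\begin{theorem}\label{Th_real}
There is an absolute constant $c>0$ with the following property. Let $\nu^+$ and $\nu^-$ be nonnegative measures on $[0,T)$ and $(0,T]$, respectively, of mass at most $c/T^2$. Then there is a weak solution for which the time marginals of $\mu^\pm$ on these intervals are $\nu^\pm$, and $\mu^+([T,\infty))=0$.
\end{theorem}

Our last theorem shows that the preceding results are sharp. We do not determine the best value of $C_0$.

\begin{theorem}\label{Th_sharp}
\begin{enumerate}[a)]
\item There is a weak solution $u$ with nonincreasing energy which is not dissipative, although $D^+E_u(t_0)\le D^+E_w(t_0)$ and $D_+E_u(t_0)\le D_+E_w(t_0)$ for every $t_0\ge0$ and every weak solution $w$ equal to $u$ for $t\le t_0$.
\item There are a weak solution with $E\le E(0)$ and times $s_n\to0^+$ such that $E(s_n)<\bar E(s_n)$.
\item There is $c_0>0$ such that for every $N>0$ some weak solution with $\|u_0\|_{H^1}=N$ violates \eqref{min} whenever $0<\lambda+1/T\le c_0N$.
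\item There are a weak solution and $\phi\in C_c(\R)$ such that $t\mapsto\int\phi\,(u_x^+)^2dx$ has infinite variation on $[0,1]$.
\end{enumerate}
\end{theorem}

\section{Framework and strategy of proof}\label{Sec_frame}

We shall use the elementary relations
\begin{equation}\label{basic}
u^2\le\tfrac12E,\qquad|P_x|\le P\le\tfrac12E,\qquad|G|\le\tfrac12E,\qquad\|G\|_{L^2}\le2E,\qquad-P_{xx}=\tfrac12u_x^2+G.
\end{equation}
Weak solutions can be shifted in time, and concatenated at a time at which they agree. For $k>0$ the scaling $u\mapsto ku(kt,x)$ preserves weak and dissipative solutions. It multiplies energies by $k^2$ and divides times by $k$. The only fact about characteristics which we take from the literature is the following.

\begin{lemma}[{\cite[Lemma 3.1]{D2}}, see also {\cite[Proposition 2.4]{J1}}]\label{Lem_Daf}
Along every characteristic, $t\mapsto u(t,\gamma(t))$ is locally Lipschitz with derivative $-P_x(t,\gamma(t))$.
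\end{lemma}

To see this, integrate \eqref{CH} over $\{\gamma(t)<x<\gamma(t)+\epsilon\}$ and divide by $\epsilon$. The net flux through the sides is $\frac12(u(t,\gamma+\epsilon)-u(t,\gamma))^2\le\frac\epsilon2\int_\gamma^{\gamma+\epsilon}u_x^2dx$, so it disappears as $\epsilon\to0$.

The proofs proceed as follows.
\begin{enumerate}
\item We fill the strip with a totally ordered family of characteristics, without asking which of them are unique. With suitable labels, Lemma \ref{Lem_Daf} can be differentiated across the family. This gives the linear equation \eqref{Hill}.
\item The energy $4r_t^2$ of a label jumps only when $r$ leaves or reaches zero. Collecting these jumps gives $\mu^+$ and $\mu^-$.
\item We match the particles of $u$ and $\bar u$ which are present at time $0$. The other particles of $u$ carry an energy $b(t)\ge0$. Their influence on the matched particles is small compared with $b$ after integration in time, so $E-\bar E$ is close to $b$ on average.
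\item A stopping argument removes the bound on the energy of $u$ needed in the previous step.
\end{enumerate}
These steps occupy Sections \ref{Sec_rep}--\ref{Sec_max}. Theorems \ref{Th_rate}, \ref{Th_real} and \ref{Th_sharp} are proved in Sections \ref{Sec_rate}, \ref{Sec_real} and \ref{Sec_sharp}.

\section{Proof of Proposition \ref{Prop_rep}}\label{Sec_rep}

\begin{lemma}\label{Lem_chain}
There is a family $\mathcal C$ of characteristics on $[0,T]$, totally ordered by the pointwise order, whose graphs cover $[0,T]\times\R$. It contains the supremum (infimum) of each of its nonempty subfamilies which is bounded above (below).
\end{lemma}

\begin{proof}
By Zorn's lemma there is a maximal totally ordered family $\mathcal C$. Characteristics are uniformly Lipschitz. Hence the supremum of a subfamily bounded above is the uniform limit of a sequence from this subfamily, and so is a characteristic. It is comparable with every member of $\mathcal C$, so it belongs to $\mathcal C$. Infima are treated in the same way.

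Suppose that no member passes through $(t_0,x_0)$. Let $\gamma_-$ be the supremum of the members passing to the left of this point and $\gamma_+$ the infimum of the others, with $\gamma_\pm=\pm\infty$ for an empty family. By Peano's theorem some characteristic $\gamma$ passes through $(t_0,x_0)$. The maximum and minimum of two characteristics are characteristics, since the two curves are tangent wherever they meet. Thus $\max(\gamma_-,\min(\gamma,\gamma_+))$ is a characteristic through $(t_0,x_0)$ which is comparable with all members of $\mathcal C$. This contradicts maximality.
\end{proof}

\noindent{\bf Labels.} Put $F(t,x):=x+\int_{-\infty}^xu_x^2(t,z)dz$ and
$$\Xi(\gamma):=F(0,\gamma(0))+\int_0^TF(t,\gamma(t))\,dt,\qquad\gamma\in\mathcal C.$$
The function $\Xi$ is strictly increasing, continuous under uniform convergence, and unbounded above and below. It is also onto $\R$. Indeed, if a value $\xi$ were omitted, then $\sup\{\gamma:\Xi(\gamma)<\xi\}$ and $\inf\{\gamma:\Xi(\gamma)>\xi\}$ would be distinct members of $\mathcal C$ with no member between them, contrary to the covering property. We define $y(\cdot,\xi):=\Xi^{-1}(\xi)$.

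\medskip\noindent{\bf Lipschitz continuity.} Let $\xi<\xi'$ and $h(t):=y(t,\xi')-y(t,\xi)\ge0$. By the definition of the labels,
\begin{equation}\label{labels}
\int_{y(0,\xi)}^{y(0,\xi')}(1+u_0'^2)\,dx+\int_0^T\!\!\int_{y(t,\xi)}^{y(t,\xi')}(1+u_x^2)\,dx\,dt=\xi'-\xi.
\end{equation}
By Lemma \ref{Lem_Daf} and \eqref{basic},
\begin{equation}\label{hdd}
\dot h=\int_{y(t,\xi)}^{y(t,\xi')}u_x\,dx,\qquad\ddot h=\int_{y(t,\xi)}^{y(t,\xi')}\left(\tfrac12u_x^2+G\right)dx.
\end{equation}
Since $G$ is bounded, \eqref{labels} gives $h(0)+|\dot h(0)|+\int_0^T|\ddot h|\,dt\le const\,(\xi'-\xi)$. Hence $y$ and $U$ are Lipschitz in $\xi$, uniformly in $t$. They are Lipschitz in $t$ because $u$ and $P_x$ are bounded.

\medskip\noindent{\bf The equation for $r$.} For each $t$ we may substitute $x=y(t,\xi)$ in integrals, because $y(t,\cdot)$ is monotone and Lipschitz. In particular $U_\xi=u_x(t,y)y_\xi$ for a.e. $\xi$, and
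$$f:=\left(\tfrac12u_x^2+G\right)(t,y)\,y_\xi$$
is locally integrable on $[0,T]\times\R$. Both products are taken to be $0$ where $y_\xi=0$. Set
$$J(t,\xi):=y_\xi(0,\xi)+tU_\xi(0,\xi)+\int_0^t(t-s)f(s,\xi)\,ds.$$
By \eqref{hdd} and Fubini's theorem, $h(t)=\int_\xi^{\xi'}J(t,\eta)d\eta$ and $\dot h(t)=\int_\xi^{\xi'}J_t(t,\eta)d\eta$. So for \emph{every} $t$ we have $J=y_\xi$ and $J_t=U_\xi$ for a.e. $\xi$. By Fubini's theorem again, for all $\xi$ outside a Borel null set the function $J(\cdot,\xi)\in W^{2,1}(0,T)$ is nonnegative and satisfies
$$J_{tt}=\frac{J_t^2}{2J}+G(t,y)J\qquad\mbox{a.e. on }\{t:J(t,\xi)>0\}.$$
For these $\xi$ put $r:=\sqrt J$, and for the others put $r:=0$. Where $r>0$ we obtain
$$r_{tt}=\frac{J_{tt}}{2r}-\frac{J_t^2}{4r^3}=\frac12G(t,y)\,r.$$
This proves the proposition.\qed

\section{Proof of Theorem \ref{Th_bal}}\label{Sec_bal}

Let $(y,r)$ be any Lagrangian representation on $[0,T]$, and let $E\le M$ on this interval. Put $v:=2r_t/r$ where $r>0$. For every $t$ and every Borel function $\Phi\ge0$, substitution gives
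\begin{equation}\label{cov}
\int_\R\Phi(x,u_x(t,x))\,dx=\int_{\{r(t,\cdot)>0\}}\Phi(y,v)\,r^2\,d\xi.
\end{equation}

We call a connected component of $\{t\in[0,T]:r(t,\xi)>0\}$ a \emph{life} of the label $\xi$. A left endpoint $\sigma$ of a life at which $r=0$ is a \emph{birth}, and a right endpoint $\tau$ at which $r=0$ is a \emph{death}. On the closure of a life $r$ is a nontrivial solution of the linear equation \eqref{Hill}. Hence $0<r_t(\sigma+)<\infty$ and $-\infty<r_t(\tau-)<0$, and within a life
\begin{equation}\label{Ric}
v_t=G-\tfrac12v^2,\qquad(4r_t^2)_t=4Grr_t.
\end{equation}
By Sturm's comparison theorem, a life with both a birth and a death has length at least $2\pi/\sqrt M$. So each label has finitely many lives. Their endpoints are Borel functions of $\xi$, because $r$ is continuous in $t$. We define measures on $[0,T)\times\R$ and $(0,T]\times\R$ by
\begin{equation}\label{mu}
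\begin{aligned}
\int\phi\,d\mu^+&:=\int_\R\sum_{{\rm births}\ \sigma}4r_t(\sigma+,\xi)^2\,\phi(\sigma,y(\sigma,\xi))\,d\xi,\\
\int\phi\,d\mu^-&:=\int_\R\sum_{{\rm deaths}\ \tau}4r_t(\tau-,\xi)^2\,\phi(\tau,y(\tau,\xi))\,d\xi.
\end{aligned}
\end{equation}

\noindent{\bf Balance laws.} Fix $\xi$ and let $e^\pm:=4(r_t^\pm)^2$. The function $e^+$ is left-continuous and jumps only at births, by $4r_t(\sigma+)^2$. The function $e^-$ is right-continuous and jumps only at deaths, by $-4r_t(\tau-)^2$. Between jumps both are Lipschitz, and
$$\frac d{dt}\big(\phi(t,y)e^\pm\big)=(\phi_t+u\phi_x)(t,y)\,e^\pm\pm4(\phi G)(t,y)\,rr_t^\pm.$$
We integrate from $t_1$ to $t_2$, add the jumps, and integrate in $\xi$. By \eqref{cov} and \eqref{basic}, all terms other than the jumps are absolutely integrable. The choice $\phi=1$ therefore shows that both measures have mass at most $M+4M^{3/2}T$, and a general $\phi$ gives \eqref{bal+} and \eqref{bal-}. These identities determine the measures. So \eqref{mu} does not depend on the representation or on $T$, and $\mu^\pm$ are defined for all times.

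\medskip\noindent{\bf Part a).} The derivative $u_t=-uu_x-P_x$ is bounded in $L^2(\R)$ on $[0,T]$. Hence $\|u\|_{L^2}^2$ is Lipschitz, and
\begin{equation}\label{L2}
\frac d{dt}\int u^2dx=2\int Pu_x\,dx=-2\int Gu_x\,dx.
\end{equation}
Adding this to \eqref{bal+} and \eqref{bal-} with $\phi=1$ we obtain \eqref{energy}.

\medskip\noindent{\bf Part b).} For $\psi\in C_c(\R)$ we have $\int\psi u_x^\pm dx=\int\psi(y)\,2rr_t^\pm\,d\xi$. The last integrand is continuous in $t$, and it is dominated since $2rr_t=U_\xi$. So $u_x^\pm$ are weakly continuous in $L^2$. By the balance laws with $\phi=1$, $\|u_x^+\|_{L^2}$ is left-continuous and $\|u_x^-\|_{L^2}$ is right-continuous. Together these facts give one-sided continuity in norm.

If $\phi=\phi(x)$ and $\sup|\phi|+{\rm Lip}(\phi)\le1$, then after mollifying $\phi$ the balance laws bound the increments of $\int\phi(u_x^\pm)^2dx$ by $5M^{3/2}(t_2-t_1)$ plus $\mu^+([t_1,t_2))$ or $\mu^-((t_1,t_2])$, respectively. These bounds are additive over partitions, which gives bounded variation.

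\medskip\noindent{\bf Part c).} Each of $\mu^\pm$ is the image under $(t,\xi)\mapsto(t,y)$ of a finite measure carried by $\{r=0\}$, and hence by a $\sigma$-compact subset of $\{r=0\}$. The image of this subset is Borel. Its time sections are null because $y_\xi=r^2$.

We prove \eqref{level} for $\mu^+$. Choose $T$ so that $\phi=0$ for $t\ge T-1$. By \eqref{cov},
$$\iint_{\{u_x>R\}}\phi\,dx\,dt=\int_\R\sum_{\rm lives}\int_{\{v>R\}}\phi(t,y)\,r^2\,dt\,d\xi.$$
Let $R$ be large and consider a life which begins before $T-1$. Let $v_0\le\infty$ and $e_0$ be the initial values of $v$ and $4r_t^2$. By \eqref{Ric}, $v_t=-\frac12v^2(1+O(R^{-2}))$ where $v\ge R$. So $\{v>R\}$ is empty if $v_0\le R$, and otherwise it is an initial interval of length $O(1/R)$. On this interval $(\ln r_t^2)_t=2G/v=O(1/R)$, so $r^2=e_0v^{-2}(1+O(R^{-2}))$. Taking $v$ as the variable of integration,
$$\frac32R^3\int_{\{v>R\}}r^2dt=(1+O(R^{-2}))\,3e_0R^3\int_R^{v_0}\frac{dv}{v^4}=(1+O(R^{-2}))\,e_0\Big(1-\frac{R^3}{v_0^3}\Big).$$
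If the life begins with a birth, then $v_0=\infty$, the limit is $e_0$, and the interval shrinks to the birth time. If it contains $t=0$, then $v_0$ is finite and the limit is $0$. The bound $2e_0\sup|\phi|$ is summable over lives and integrable in $\xi$, since $u_0'\in L^2$ and $\mu^+([0,T))<\infty$. Dominated convergence gives \eqref{level}.

For $\mu^-$ one uses the terminal intervals $\{v<-R\}$ in the same way. For large $R$, those which meet $[0,T-1]$ end with a death before $T$. Truncation at $t=0$ only decreases the integral, and for a fixed life it does not occur once $R$ is large.

\medskip\noindent{\bf Part d).} If $u$ is dissipative, then $\mu^+((0,\infty))=0$ by \eqref{diss} and \eqref{level}. Also $\mu^+(\{0\})=E(0+)-E(0)\le0$ by \eqref{energy}. Conversely, let $\mu^+=0$. Then $E$ is nonincreasing and almost no label has a birth. On a life containing $t=0$ we have $v_t\le\frac12(E(0)-v^2)$, so $v\le2/t+\sqrt{E(0)}$ by comparison. By \eqref{cov} the same bound holds for $u_x$.\qed

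\section{Comparison with the dissipative solution}\label{Sec_comp}

In this section $T<\infty$, $u$ is a weak solution with
$$E\le1\quad\mbox{on }[0,T],$$
and $\bar u$ is a dissipative solution with the same datum. From now on $c$, $C$ and the constants in $O(\cdot)$ are absolute. We fix representations of $u$ on $[0,T]$ and of $\bar u$ on $[0,T+1]$. Bars denote quantities related to $\bar u$.

A life is \emph{old} if it contains $t=0$, and \emph{new} otherwise. By Theorem \ref{Th_bal}d, almost no label of $\bar u$ has a new life. Let $\mathcal N_t$ be the set of labels of $u$ which are in a new life at time $t$, and put
$$b(t):=\int_{\mathcal N_t}4r_t^2\,d\xi\le1,\qquad\ell(t):=\int_{\mathcal N_t}r^2\,d\xi.$$
On a new life $r(t)^2\le t\int_\sigma^tr_t^2ds$, so $\ell$ is bounded. Since $r(t)^2=\int_\sigma^t2rr_t\,ds$, we also have
\begin{equation}\label{ell}
\ell(t)\le\int_0^t(\ell+b)\,ds.
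\end{equation}
Our goal is the following estimate.

\begin{proposition}\label{Prop_comp}
There is an absolute constant $\lambda_0\ge2$ such that for $\lambda\ge\lambda_0$
$$\int_0^Te^{-\lambda t}|E-\bar E-b|\,dt\le\frac C\lambda\int_0^Te^{-\lambda t}b\,dt.$$
If $b=0$ a.e., in particular if $\mu^+([0,T))=0$, then $u=\bar u$ on $[0,T]\times\R$.
\end{proposition}

The last statement contains the uniqueness theorem of \cite{J3}, which we do not use.

\medskip\noindent{\bf Old particles.} The map $y(0,\cdot)$ carries $r(0,\xi)^2d\xi$ to the Lebesgue measure. Hence a.e. $\zeta\in\R$ equals $y(0,\xi)$ for exactly one $\xi$, and for this label $r(0,\xi)>0$ and $v(0,\xi)=u_0'(\zeta)$. Let $Z$ be a Borel set of full measure on which this holds for both solutions. For $\zeta\in Z$ put $X(t,\zeta):=y(t,\xi)$. In this section $U,P,Q,G$ denote the values of $u,P,P_x,G$ at $(t,X(t,\zeta))$. Let $\rho$ solve
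$$\ddot\rho=\tfrac12G\rho,\qquad\rho(0)=1,\qquad\dot\rho(0)=\tfrac12u_0'(\zeta)$$
on the whole time interval, and let $\tau(\zeta)$ be its first zero, with $\tau=\infty$ if there is none. Before time $\tau$ we have $\rho=r/r(0)$.

Write $(\rho,2\dot\rho)=\sqrt m\,(\cos\theta,\sin\theta)$, with $\theta$ continuous and $\theta(0)=\arctan u_0'(\zeta)$. Then $|\theta|<\pi/2$ before time $\tau$, $\theta(\tau)=-\pi/2$, and
\begin{equation}\label{ODE}
\dot X=U,\qquad\dot U=-Q,\qquad\dot\theta=G\cos^2\theta-\tfrac12\sin^2\theta,\qquad\frac d{dt}\ln m=(1+2G)\sin\theta\cos\theta.
\end{equation}
Since $|G|\le\frac12$, we have
\begin{equation}\label{speed}
|\dot\theta|\le\tfrac12,\qquad\Big|\frac d{dt}\ln m\Big|\le1,\qquad\dot\theta\le-\tfrac14\ \mbox{ if }\ |\theta+\tfrac\pi2|\le\tfrac1{10}.
\end{equation}
Formula \eqref{cov} becomes
\begin{equation}\label{cov2}
\int_\R\Phi(x,u_x)\,dx=\int_{\{\tau>t\}}\Phi(X,\tan\theta)\,m\cos^2\theta\,d\zeta+\int_{\mathcal N_t}\Phi(y,v)\,r^2d\xi,
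\end{equation}
and the old lives contribute $\int_{\{\tau\le t\}}m(\tau)\,d\zeta$ to $\mu^-((0,t])$.

We measure the distance between the two solutions by
$$D(t):=\sup_{\zeta\in Z}\big(|X-\bar X|+|U-\bar U|+|\theta-\bar\theta|+|\ln m-\ln\bar m|\big).$$
By \eqref{ODE}, $D$ is Lipschitz and $D(t)\le Ct$. Let $[0,t_*]$ be the largest subinterval of $[0,T]$ starting at $0$ on which $D\le\frac1{10}$.

\medskip\noindent{\bf Particles which have died in only one solution.} Put
$$\tau_-:=\min(\tau,\bar\tau),\qquad\tau_+:=\min(\max(\tau,\bar\tau),T),\qquad B:=\{\zeta\in Z:\tau_-\le t_*\}.$$

\begin{lemma}\label{Lem_death}
Let $\zeta\in B$. Then $\bar\tau<T+1$, and $\kappa(\zeta):=\bar m(\bar\tau,\zeta)$ satisfies
\begin{gather}
\max(\tau_+,\bar\tau)-\tau_-\le C\int_0^{\tau_-}(\tau_--t)\,e^{\tau_--t}\,|G-\bar G|\,dt,\label{shift}\\
|\ln(m(t)/\kappa)|+|\ln(\bar m(t)/\kappa)|\le CD(\tau_-)\qquad\mbox{for }t\in[\tau_-,\tau_+].\label{mass}
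\end{gather}
Moreover, $\int_B\kappa\,d\zeta\le1$.
\end{lemma}

\begin{proof}
At time $\tau_-$ one of the angles equals $-\pi/2$ and the other equals $-\pi/2+\omega$, where $0\le\omega\le D(\tau_-)\le\frac1{10}$. By \eqref{speed},
$$\max(\tau_+,\bar\tau)-\tau_-\le4\omega.$$
This gives $\bar\tau<T+1$. Together with \eqref{speed} and $|\ln m-\ln\bar m|(\tau_-)\le D(\tau_-)$, it also gives \eqref{mass}. By \eqref{energy}, $\int_B\kappa\,d\zeta\le\bar\mu^-((0,T+1])\le E(0)\le1$.

The Wronskian $2(\rho\dot{\bar\rho}-\dot\rho\bar\rho)=\sqrt{m\bar m}\,\sin(\bar\theta-\theta)$ vanishes at $t=0$ and has derivative $(\bar G-G)\rho\bar\rho$. Hence
$$\sin\omega\le\int_0^{\tau_-}|G-\bar G|\,\cos\theta\cos\bar\theta\,\Big(\frac{(m\bar m)(t)}{(m\bar m)(\tau_-)}\Big)^{1/2}dt.$$
By \eqref{speed} the last factor is at most $e^{\tau_--t}$. One of the cosines vanishes at $\tau_-$, so it is at most $(\tau_--t)/2$. This proves \eqref{shift}.
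\end{proof}

The factor $\tau_--t$ in \eqref{shift} is what makes the effect of shifted breaking times small. For $t<t_*$ define
$$\delta(t):=\int_{B\cap\{\tau_-\le t<\tau_+\}}\kappa\,d\zeta\le1,\qquad g:=D+\delta+\ell+b.$$
Let $P^{new}\ge0$ be the contribution of the last integral in \eqref{cov2} to $P$.

\begin{lemma}\label{Lem_force}
For $t<t_*$ and $\zeta\in Z$ we have
\begin{gather}
|\bar G-G-P^{new}|\le C(D+\delta),\qquad|G-\bar G|+|Q-\bar Q|\le Cg,\label{force}\\
D(t)+\ell(t)\le C\int_0^tg\,ds,\qquad|E-\bar E-b|(t)\le C\delta(t)+C\int_0^tg\,ds.\label{growth}
\end{gather}
\end{lemma}

\begin{proof}
Let primes denote values at $\zeta'$, and let $f(U,\theta):=U^2\cos^2\theta+\frac12\sin^2\theta$. By \eqref{cov2},
$$P=\frac12\int_{\{\tau'>t\}}e^{-|X-X'|}m'f(U',\theta')\,d\zeta'+P^{new},\qquad P^{new}\le\ell+b.$$
The same formula holds for $Q$, with the factor $-{\rm sgn}(\zeta-\zeta')$ under the integral and a remainder of modulus at most $P^{new}$. Here we use that $X(t,\cdot)$ is nondecreasing and that, by \eqref{cov2}, the set $\{\zeta':\tau'>t,\ X'=X\}$ is null. For $\bar u$ there are no remainders.

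The particles $\zeta'$ alive in exactly one solution contribute at most $C\delta$ to the differences, by \eqref{mass}. For those alive in both, the inequality $|e^p-e^q|\le(e^p+e^q)|p-q|$ shows that the integrands differ by at most
$$CD\,\big(e^{-|X-X'|}m'+e^{-|\bar X-\bar X'|}\bar m'\big).$$
By \eqref{cov2}, $\int_{\{\tau'>t\}}e^{-|X-X'|}m'd\zeta'\le\int e^{-|X-x|}(1+u_x^2)dx\le3$, and likewise for $\bar u$. Since $|U^2-\bar U^2|\le2D$, we obtain \eqref{force}. The first inequality in \eqref{growth} now follows from \eqref{ODE} and \eqref{ell}.

For the second, integrate $(4r_t^2)_t=4Grr_t$ over the new lives. This shows that $\mu^+([0,t))$, less the contribution of the new lives to $\mu^-((0,t])$, differs from $b(t)$ by at most $\int_0^t(\ell+b)ds$. By \eqref{energy},
$$|E-\bar E-b|(t)\le\int_0^tg\,ds+\Big|\int_{\{\tau\le t\}}m(\tau)\,d\zeta-\int_{\{\bar\tau\le t\}}\kappa\,d\zeta\Big|.$$
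By \eqref{mass}, the particles dead in exactly one solution contribute at most $C\delta(t)$. For those dead in both, $|m(\tau)-\kappa|\le C\kappa D(\tau_-)\le C\kappa\int_0^tg\,ds$. We conclude using $\int_B\kappa\,d\zeta\le1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Prop_comp}]
Let $\lambda\ge2$ and write $\|f\|:=\int_0^{t_*}e^{-\lambda t}|f|\,dt$. By Fubini's theorem $\|\int_0^tg\,ds\|\le\|g\|/\lambda$, so $\|D+\ell\|\le C\|g\|/\lambda$. By \eqref{shift} and \eqref{force},
\begin{align*}
\|\delta\|&\le\int_B\kappa\,e^{-\lambda\tau_-}(\tau_+-\tau_-)\,d\zeta\\
&\le C\int_B\kappa\int_0^{\tau_-}(\tau_--t)e^{-(\lambda-1)(\tau_--t)}\,e^{-\lambda t}g(t)\,dt\,d\zeta\le\frac C\lambda\|g\|,
\end{align*}
because $xe^{-(\lambda-1)x}\le1/(\lambda-1)$. Thus $\|g\|\le\|b\|+C\|g\|/\lambda$. As $g$ is bounded, for $\lambda\ge\lambda_0$ we get
\begin{equation}\label{closed}
\|g\|\le2\|b\|,\qquad\|D+\delta\|\le\frac C\lambda\|b\|.
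\end{equation}
By \eqref{growth}, also $\|E-\bar E-b\|\le C\|b\|/\lambda$.

If $t_*<T$, then $\frac1{10}=D(t_*)\le C\int_0^{t_*}g\,dt$. Since $|E-\bar E-b|\le2$,
$$\int_{t_*}^Te^{-\lambda t}|E-\bar E-b|\,dt\le\frac2\lambda e^{-\lambda t_*}\le\frac C\lambda e^{-\lambda t_*}\int_0^{t_*}g\,dt\le\frac C\lambda\|g\|\le\frac C\lambda\|b\|.$$
This proves the estimate. If $b=0$ a.e., then $D=0$ on $[0,t_*]$ by \eqref{closed}, and so $t_*=T$. Hence $u(t,\cdot)=\bar u(t,\cdot)$ on $\bar X(t,Z)$. This set is dense by \eqref{cov2} applied to $\bar u$.
\end{proof}

Finally, we relate $b$ to $a(t)=\mu^+([0,t))$. The polar coordinates of $(r,2r_t)$ satisfy \eqref{speed} on new lives as well, with $\theta=\pi/2$ at birth. So no new life ends with a death before time $2\pi$. Since $4r_t^2=m\sin^2\theta$,
\begin{equation}\label{ab}
b(t)=(1+O(t))\,a(t)\qquad\mbox{for }t\le\min(T,1).
\end{equation}

\section{Proof of Theorem \ref{Th_max}}\label{Sec_max}

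If $u_0=0$, then $\bar u=0$ and there is nothing to prove. Otherwise we rescale so that $E(0)=2^{-11}$. Put
$$\Lambda:=\lambda+1/T,\qquad S^\pm:=\int_0^Te^{-\Lambda t}(E-\bar E)^\pm\,dt.$$
Let $\lambda_1\ge\lambda_0$ be such that $C/\lambda_1\le\frac1{10}$ in Proposition \ref{Prop_comp}, and put $C_0:=2^{11/2}\lambda_1$. Then \eqref{range} means $\Lambda\ge\lambda_1$. We claim that for every $\Lambda\ge\lambda_1$ and every $T$
\begin{equation}\label{claim}
S^-\le\tfrac14S^+,\qquad\mbox{and }S^+>0\mbox{ unless }u=\bar u\mbox{ on }[0,T)\times\R.
\end{equation}
This implies the theorem. Indeed, $S^-$ is finite and $e^{-\Lambda t}\le e^{-\lambda t}\le e\cdot e^{-\Lambda t}$ on $[0,T)$, so
$$\int_0^Te^{-\lambda t}(E-\bar E)\,dt\ge S^+-eS^-\ge(1-e/4)S^+.$$

By monotone convergence it suffices to prove \eqref{claim} for $T<\infty$. Let $T_1\le T$ be the largest time such that $E\le1$ on $[0,T_1]$. It exists by lower semicontinuity. On $[0,T_1]$ we have $(E-\bar E)^-\le|E-\bar E-b|$ and $(E-\bar E)^+\ge b-|E-\bar E-b|$. Hence Proposition \ref{Prop_comp} gives
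\begin{equation}\label{before}
\int_0^{T_1}e^{-\Lambda t}(E-\bar E)^-dt\le\frac1{10}\int_0^{T_1}e^{-\Lambda t}b\,dt\le\frac19S^+.
\end{equation}
If $T_1=T$, this and the last statement of the proposition prove \eqref{claim}.

Let $T_1<T$ and put $\eta:=\min(T-T_1,1/\Lambda)\le1$. Since $\bar E\le2^{-11}$,
$$\int_{T_1}^Te^{-\Lambda t}(E-\bar E)^-dt\le2^{-11}\eta\,e^{-\Lambda T_1}.$$
In view of \eqref{before} and $\frac19+\frac18<\frac14$, it remains to show that
\begin{equation}\label{surplus}
S^+\ge2^{-8}\eta\,e^{-\Lambda T_1}.
\end{equation}
Write $E=n+\|u_x^+\|_{L^2}^2$, where $n:=\|u\|_{L^2}^2+\|u_x^-\|_{L^2}^2$. By Theorem \ref{Th_bal}, $n$ is right-continuous and $\|u_x^+\|_{L^2}^2$ has right limits. Since $E(T_1+)\ge1$, one of the following cases occurs.

\medskip\noindent{\bf Case 1: $n(T_1)\ge\frac12$.} By \eqref{bal-}, \eqref{L2} and \eqref{basic}, $n(T_1)-n(t)\le8(T_1-t)$ for $t\le T_1$. As $n(0)<\frac14$, it follows that $T_1>\frac1{32}$ and that $E\ge\frac14$ on $[T_1-\frac1{32},T_1]$. On this interval $E-\bar E\ge\frac18$, which gives \eqref{surplus}.

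\medskip\noindent{\bf Case 2: $\lim_{s\to T_1^+}\|u_x^+(s)\|_{L^2}^2\ge\frac12$.} By \eqref{bal+} and \eqref{basic}, for $s<t$
$$\|u_x^+(s)\|_{L^2}^2\le\|u_x^+(t)\|_{L^2}^2+4\int_s^tE\,\|u_x^+\|_{L^2}\,dt'.$$
Differentiating the square root of the right-hand side in $s$ we get $\|u_x^+(s)\|_{L^2}\le\|u_x^+(t)\|_{L^2}+2\int_s^tE\,dt'$. Therefore
$$\sqrt{E(t)}\ge\frac1{\sqrt2}-2\int_{T_1}^tE\,dt'\qquad\mbox{for }t>T_1.$$
Either $\int_{T_1}^{T_1+\eta}E\,dt\ge\frac1{10}$, or $E\ge\frac14$ on $(T_1,T_1+\eta]$. In both cases $\int_{T_1}^{T_1+\eta}E\,dt\ge\eta/10$. Hence $S^+\ge e^{-1}(\frac1{10}-2^{-11})\eta\,e^{-\Lambda T_1}$, and \eqref{surplus} follows.\qed

\section{Proof of Theorem \ref{Th_rate}}\label{Sec_rate}

\noindent{\bf Part a).} After rescaling, $E\le1$ on $[0,1]$, and we use Section \ref{Sec_comp} with $T=1$. Let $t$ be small. If $\tau\le t$, then Lemma \ref{Lem_death}, together with $|G-\bar G|\le1$ and $D(\tau_-)\le Ct$, gives $\bar\tau\le t+Ct^2$ and $m(\tau)\le e^{Ct}\kappa$. Only old lives can end by time $t$, so
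$$E(0)-E(t)\le\mu^-((0,t])\le e^{Ct}\bar\mu^-((0,t+Ct^2])=e^{Ct}\big(E(0)-\bar E(t+Ct^2)\big).$$
We divide by $t$ and take lower and upper limits.

\medskip\noindent{\bf Part b).} Rescale to $M=1$, apply Proposition \ref{Prop_comp} with $T=h$ and $\lambda=1/h$, and use \eqref{ab}.

\medskip\noindent{\bf Part c).} If $u$ is dissipative, then so is $u(t_0+\cdot,\cdot)$, by Theorem \ref{Th_bal}d. Part b) applied to $w(t_0+\cdot,\cdot)$ shows that the integral in \eqref{faster} is nonpositive for small $h$.

If $u$ is not dissipative, choose $T$ and $\epsilon>0$ with $a(T)>\epsilon T$. The function $a(t)-\epsilon t$ is lower semicontinuous and vanishes at $0$, so it attains its minimum over $[0,T]$ at some $t_0<T$. Then $\mu^+([t_0,t))\ge\epsilon(t-t_0)$ for $t\in[t_0,T]$. Let $w$ equal $u$ up to time $t_0$ and continue as the dissipative solution with datum $u(t_0,\cdot)$. By part b), the lower limit in \eqref{faster} is at least $\epsilon$.\qed

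\section{Proof of Theorem \ref{Th_real}}\label{Sec_real}

By scaling we take $T=2$. Let $2L>0$ be the sum of the masses of $\nu^\pm$. Using quantile functions, choose even Borel maps $\sigma:[-L,L]\to[0,2]$ and $\iota:[-L,L]\to\{-1,1\}$ such that $\sigma$ carries the Lebesgue measure on $\{\iota=\pm1\}$ to $\nu^\pm$.

Let $\Gamma$ be a Borel function on $[0,2]\times[-L,L]$, even in $\xi$, with $|\Gamma|\le1$. For each $\xi$ solve
$$\rho_{tt}=\tfrac12\Gamma\rho,\qquad\rho(\sigma)=0,\qquad\rho_t(\sigma)=\iota/2,$$
and put $r:=\rho^+$. By Sturm's theorem $\rho$ has no other zero in $[0,2]$. So $\{r>0\}=\{\iota\cdot(t-\sigma)>0\}$ does not depend on $\Gamma$. Consequently $r$ and $r_t$ are bounded, and depend on $\Gamma$ in a Lipschitz way in the supremum norm, with absolute constants. Define
$$y:=\int_0^\xi r^2d\eta\quad(|\xi|\le L),\qquad Y(t):=y(t,L),\qquad y:=\pm\ln\big(e^Y+|\xi|-L\big)\quad(\pm\xi>L),$$
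and put $U:=y_t$ and $V(t):=U(t,L)$. On $[-L,L]$ we have $y_\xi=r^2$ and $U_\xi=2rr_t$. Hence $u(t,y(t,\xi)):=U(t,\xi)$ defines a function which is odd in $x$, bounded in $H^1$, and has slope $2r_t/r$ on $[-Y,Y]$. For $x\ge Y$ it equals $Ve^{Y-x}$. It is continuous because $U$ is continuous and $(t,\xi)\mapsto(t,y)$ is continuous, proper and onto. For $|\xi|\le L$ the corresponding $P$ is
$$P(t,y(t,\xi))=\frac12\int_{-L}^Le^{-|y(t,\xi)-y(t,\eta)|}(U^2r^2+2r_t^2)(t,\eta)\,d\eta+\frac12V^2e^{-Y}\cosh y(t,\xi).$$
Thus the map $\Gamma\mapsto U^2-P(t,y)$ is bounded by $CL$ and has Lipschitz constant at most $CL$. For small $L$ it has a fixed point, which we now use.

We claim that $U_t=-P_x(t,y)$. For $|\xi|\le L$ we have $(r^2)_{tt}=2r_t^2+\Gamma r^2$ and $P_x(t,0)=0$, so
$$U_t=\int_0^\xi(2r_t^2+\Gamma r^2)\,d\eta=\int_0^y\left(\tfrac12u_x^2+G\right)dx=-P_x(t,y).$$
For $x\ge Y$ write $u=k(t)e^{-x}$. There $P=A(t)e^{-x}-\frac12k^2e^{-2x}$ for some $A(t)$, so $U_t+P_x(t,y)=(\dot k-A)e^{-y}$ for $\xi\ge L$. This vanishes at $\xi=L$, hence for all $\xi\ge L$. Oddness covers $\xi\le-L$.

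For a test function $\phi$ we now obtain
$$\frac d{dt}\int\phi u\,dx=\int\big((\phi_t+U\phi_x)Uy_\xi+\phi U_ty_\xi+\phi UU_\xi\big)d\xi=\int\left(\phi_tu+\tfrac12\phi_xu^2-\phi P_x\right)dx.$$
So $u$ is a weak solution on $[0,2]$. For $|\xi|>L$ put $r:=\sqrt{y_\xi}>0$, which satisfies \eqref{Hill} by the computation in Section \ref{Sec_rep}. Then $(y,r)$ is a Lagrangian representation. Since $4\rho_t(\sigma)^2=1$, formula \eqref{mu} gives the required marginals. After time $2$ we continue with the dissipative solution.\qed

\section{Proof of Theorem \ref{Th_sharp}}\label{Sec_sharp}

\noindent{\bf Part a).} Let $S\subset[0,1]$ be the middle-thirds Cantor set and $\nu$ the Cantor measure. The function $f(t):={\rm dist}(t,S)^{-1/4}$ is integrable on $[0,2]$, because $2<3^{3/4}$. Apply Theorem \ref{Th_real} with $T=2$, $\nu^+=\epsilon\nu$ and $\nu^-=\epsilon\nu+\epsilon f\,dt$, for a small $\epsilon>0$. The solution is not dissipative. Its energy is nonincreasing and equals $E(0)-\epsilon\int_0^tf\,ds$ on $[0,2]$.

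If $t_0\in S$, the right derivative of $E$ at $t_0$ is $-\infty$, and the required inequalities are trivial. If $t_0\notin S$, then $\mu^+([t_0,t_0+h))=0$ for some $h>0$. By Proposition \ref{Prop_comp} and scaling, $u$ coincides on this interval with the dissipative solution starting from $u(t_0,\cdot)$. So Theorem \ref{Th_rate}a applies.

\medskip\noindent{\bf Part b).} We use the $\alpha$-dissipative solutions of Grunert, Holden and Raynaud \cite{GHR}. For $u_0\in H^1(\R)$ and $\alpha\in[0,1]$ they construct a global weak solution, together with $y,U$ as in Definition \ref{Def_rep} and an energy density $e$. These satisfy $y_\xi(0,\cdot)>0$ a.e. and
$$y_\xi e=U_\xi^2,\qquad y_{\xi t}=U_\xi,\qquad U_{\xi t}=\tfrac12e+Gy_\xi,\qquad e_t=2GU_\xi,$$
except that $e$ is multiplied by $1-\alpha$ whenever $y_\xi$ reaches zero. Thus $(y,\sqrt{y_\xi})$ is a Lagrangian representation with $4r_t^2=e$ on each life, and \eqref{mu} gives $\mu^+=(1-\alpha)\mu^-$. We take $\alpha=\frac12$. By \eqref{energy},
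\begin{equation}\label{half}
E(t)\le E(0)-\tfrac12\mu^-((0,t]).
\end{equation}

For $k\ge1$ let $t_k:=4^{-k}$ and $I_k:=[t_k,t_k+t_k^3/4]$. Let $u_0$ be the function supported in $[-1,1]$ with $u_0'=-2/t_k$ on $I_k$, $u_0'=\frac1{30}$ on $[-1,0]$ and $u_0'=0$ elsewhere. Then $\int_{I_k}u_0'^2dx=t_k$ and $E(0)<1$. We use Section \ref{Sec_comp} with $T=2t_n$ and $n$ large, so that $t_*=T$. Below, $o(1)$ refers to $n\to\infty$.

For $\zeta\in I_k$, $k\ge n$, and $t\le2t_k$, both $\rho$ and $\bar\rho$ satisfy
\begin{equation}\label{lin}
\rho=1-t/t_k+O(t_k^2),\qquad\dot\rho=-1/t_k+O(t_k).
\end{equation}
So in both solutions the particles of $I_k$ die at times $t_k+O(t_k^3)$, with total energy $(1+o(1))t_k$. All other old particles have $\dot\rho(0)\ge-1/(4t_n)$ and survive until $T$, as do the new ones. Hence \eqref{ab} gives $b\le t_n$ on $[0,T]$ and $b\ge t_n/10$ on $[t_n/3,T]$. Deaths, and therefore births, take place in $[-2,2]$. Thus $P^{new}\ge cb$ for $\zeta\in I_n$. Finally, \eqref{closed} with $\lambda=1/T$ gives
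\begin{equation}\label{err}
\int_0^T(D+\delta)\,dt\le Ct_n\int_0^Tb\,dt\le Ct_n^3.
\end{equation}

Let $\rho_1,\rho_2$ be any two of the functions $\rho(\cdot,\zeta)$ and $\bar\rho(\cdot,\zeta)$ with $\zeta\in I_n\cap Z$. Let $G_1,G_2$ be their coefficients and $\tau_1,\tau_2$ their zeros. They have the same initial data. Evaluating their Wronskian at $\tau_1$ and using \eqref{lin}, we find
\begin{equation}\label{Sturm}
\tau_2-\tau_1=(1+o(1))\,\frac{t_n^2}2\int_0^{\tau_1}(G_2-G_1)\rho_1\rho_2\,dt.
\end{equation}

First apply this to two particles of $\bar u$. By \eqref{cov2} and \eqref{lin}, $\bar X$ varies over $I_n$ by at most $Ct_n^3$, and $\bar U$ by at most $Ct_n^2$. So $|G_2-G_1|\le Ct_n^2$, and $\bar\tau$ varies over $I_n$ by at most $Ct_n^5$.

Next take $\rho_1=\rho(\cdot,\zeta)$ and $\rho_2=\bar\rho(\cdot,\zeta)$. By \eqref{force}, $G_2-G_1=P^{new}+O(D+\delta)$. By \eqref{lin}, $-Ct_n^4\le\rho_1\rho_2\le C$ on $[0,\tau_1]$, and $\rho_1\rho_2\ge\frac15$ on $[t_n/3,t_n/2]$. In view of \eqref{err}, the integral in \eqref{Sturm} is at least $ct_n^2-Ct_n^3$. So $\bar\tau-\tau\ge ct_n^4$ on $I_n\cap Z$.

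For large $n$ there is therefore a time $s_n=(1+o(1))t_n$ such that $\tau<s_n<\bar\tau$ on the whole of $I_n\cap Z$. Since $\sum_{k>n}t_k=t_n/3$, \eqref{energy} and \eqref{half} give
$$\bar E(s_n)=E(0)-\left(\tfrac13+o(1)\right)t_n,\qquad E(s_n)\le E(0)-\left(\tfrac23+o(1)\right)t_n.$$

\medskip\noindent{\bf Part c).} The function $w=\sum_{i=1}^3p_ie^{-|x-q_i|}$ solves \eqref{CH} as long as $q_1<q_2<q_3$ and
$$\dot q_i=\sum_jp_je^{-|q_i-q_j|},\qquad\dot p_i=\sum_jp_ip_j\,{\rm sgn}(q_i-q_j)e^{-|q_i-q_j|},$$
see \cite{CH}. With $z:=e^{2t}$, one solution of this system is
\begin{gather*}
e^{q_1}=\frac{320e^{3t}}{z^2+5z+135},\qquad e^{q_2}=\frac{16e^t(z^2+5z+15)}{z^2+12z+15},\qquad e^{q_3}=e^{-t}(3z^2+4z+5),\\
p_1=\frac{z^2+5z+135}{45+5z-z^2},\qquad p_3=\frac{3z^2+4z+5}{z^2+4z-5},\qquad p_2=3-p_1-p_3.
\end{gather*}
This is an instance of the formulas of Beals, Sattinger and Szmigielski \cite{BSS}, with asymptotic speeds $3,1,-1$, and can be checked by substitution. We have
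$$e^{q_3}-e^{q_2}=\frac{3e^{-t}(z^2+4z-5)^2}{z^2+12z+15},\qquad e^{q_2}-e^{q_1}=\frac{16e^t(45+5z-z^2)^2}{(z^2+12z+15)(z^2+5z+135)}.$$
So the positions are ordered for $0<t<t^*$, where $z^*=e^{2t^*}\in(9,10)$ solves $z^2=5z+45$. At each end of this interval one gap has a double zero, while the two adjacent amplitudes have simple poles and a convergent sum. Hence $w$ has bounded energy and extends continuously to $[0,t^*]$. At both ends it consists of two peakons, located at $q_1$ and $q_3$, with amplitudes $p$ and $3-p$. The energy of such a profile is
$$18-4p(3-p)(1-e^{q_1-q_3}).$$
At $t=0$ we have $p=p_1=\frac{141}{49}$ and $e^{q_1-q_3}=\frac{80}{423}$, so the energy is $\frac{118}7$. At $t=t^*$,
$$p=p_3=\frac{19z^*+140}{9z^*+40}\in\Big(\frac52,\frac{13}5\Big),\qquad e^{q_1-q_3}=\frac{320(5z^*+45)}{(10z^*+180)(19z^*+140)}<\frac12,$$
so the energy is less than $16$.

Let $u$ equal $w$ on $[0,t^*]$ and continue as a dissipative solution. Then $E<16$ for $t\ge t^*$. Both amplitudes of $w(0,\cdot)$ are positive, so the two-peakon solution with this datum exists for all times and keeps positive amplitudes \cite{CH,BSS}. Its slope is bounded by $3$. By Theorem \ref{Th_bal} it is the dissipative solution, and $\bar E\equiv\frac{118}7>16$. Thus \eqref{min} fails when $\lambda+1/T$ is small, and scaling gives the claim for every $N$.

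\medskip\noindent{\bf Part d).} Take the same $u$. As $t\to0^+$ we have $p_3\sim1/t$ and $q_3-q_2\sim\frac97t^2$, so $\int_{q_2}^{q_3}(u_x^+)^2dx\to\frac{36}7$. Outside $[q_2,q_3]$ the function $(u_x^+)^2$ is uniformly bounded and has uniformly bounded variation in $x$. Let $\chi\in C_c^\infty(\R)$ equal $1$ near $q_3(0)$, and put $\phi_k(x):=\chi(x)\cos kx$. Then, uniformly for $0<t\le k^{-2/3}$,
$$\int\phi_k\,(u_x^+)^2dx=\tfrac{36}7\cos(kq_3(t))+o(1)\qquad\mbox{as }k\to\infty.$$
Since $\dot q_3(0)=\frac23$, the variation in time is at least $ck^{1/3}$. The variation on $[0,1]$ is a lower semicontinuous seminorm of $\phi$, possibly infinite, on the Banach space of continuous functions supported in ${\rm supp}\,\chi$. If it were always finite, it would be bounded on the unit ball by the Banach-Steinhaus theorem. The functions $\phi_k$ show that it is not.\qed

\end{document}
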